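\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Cp}{\mathbb C_p}
\newcommand{\M}{\mathfrak M}
\newcommand{\gs}{\mathfrak S}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gu}{\mathfrak u}
\newcommand{\RK}{\mathcal R_{K_0}}
\newcommand{\upi}{{\underline\pi}}
\newcommand{\unu}{{\underline\nu}}
\newcommand{\ue}{{\underline\epsilon}}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\Mat}{\mathrm M_d}
\newcommand{\GL}{\mathrm{GL}_d}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Fr}{Fr}
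\DeclareMathOperator{\gal}{Gal}

\begin{document}

\title{Kisin modules for different uniformizers via Tate's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.~Liu proved that the Kisin modules attached to a lattice in a semi-stable representation by two uniformizers become isomorphic over $W(R)$, compatibly with Frobenius and the Galois action. We give a short proof by a matrix estimate in $\Cp$. Apart from the Galois action that occurs in the statement, its only substantial input is Tate's theorem on $\Cp(n)$. We then recover Liu's sharper form over a subring of $W(R)$, and its version for base change.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be any prime and $K$ a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Put $K_0=W(k)[1/p]$ and $G_K=\gal(\overline K/K)$. Fix a $G_K$-stable $\Z_p$-lattice $T$ of rank $d$ in a semi-stable representation $V$ with Hodge--Tate weights in $\{0,\dots,r\}$.

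A uniformizer $\pi$ with a compatible system of $p$-power roots defines an element $\upi$ of $R=\varprojlim\mathcal O_{\overline K}/p$ and a subring $\gs_\upi=W(k)[\![\,[\upi]\,]\!]$ of $W(R)$. Kisin \cite{Kis} attaches to $T$ a $\varphi$-module $\M$ over $\gs_\upi$, and Liu \cite{Liu10} equips $W(R)\otimes_{\varphi,\gs_\upi}\M$ with an action of $G_K$. A second choice $\upi'$ produces a second module $\M'$. Our aim is a simple proof of the main theorem of \cite{Liu13}.

\begin{theorem}[Liu]\label{main}
The $W(R)$-modules $W(R)\otimes_{\varphi,\gs_\upi}\M$ and $W(R)\otimes_{\varphi,\gs_{\upi'}}\M'$ are isomorphic by a map commuting with $\varphi$ and $G_K$.
\end{theorem}

We also prove the refinement in which $W(R)$ is replaced by a small subring (Theorem \ref{refined}). Both results rest on a uniqueness statement in which no uniformizer appears. Let $\gm$ be the maximal ideal of $R$, let $\ue=(\zeta_{p^n})_{n\ge0}\in R$ be a system of primitive $p^n$-th roots of unity, and set
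\[
\mu=[\ue]-1,\qquad q=\varphi(\mu)/\mu .
\]
By a \emph{model} of $T$ we mean a free $W(R)$-module $M$ of rank $d$, with commuting semi-linear actions of $\varphi$ and $G_K$ and a $G_K$-isomorphism $T\simeq\Hom_{W(R),\varphi}(M,W(R))$, such that
\begin{itemize}
\item[(M1)] the determinant of $\varphi$ lies in $q^sW(R)^\times$ for some $s\ge0$;
\item[(M2)] an open subgroup of the inertia group acts trivially on $M/W(\gm)M$.
\end{itemize}
Evaluation gives a map $\hat\iota:M\to T^\vee\otimes_{\Z_p}W(R)$ commuting with $\varphi$ and $G_K$.

\begin{theorem}\label{unique}
The map $\hat\iota$ is injective, and its image is the same for all models of $T$.
\end{theorem}

The idea is the following. The transition matrix between two models has a pole of some order $n$ along $\mu$. Clear the pole and apply the maps $\theta\varphi^j:W(R)\to\Cp$. By (M2), the matrices of the Galois actions tend to $1$ as $j\to\infty$. So the numbers obtained are approximate periods of the $n$-th power of the cyclotomic character. If $n>0$, Tate's theorem forces them to vanish, and the order of the pole drops.

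Let us compare this with earlier proofs. Liu \cite{Liu13} passes from Kisin modules to Breuil modules, compares these with $D_\st(V)$, and returns to $W(R)$ by a division lemma in $B^+_\cris$. Bhatt, Morrow and Scholze \cite[Remark 4.29, Proposition 4.34]{BMS} show that a Breuil--Kisin--Fargues module is determined by $T$ and a $B_\dR^+$-lattice, and they compute this lattice from Kisin's construction when $V$ is crystalline; see \cite[Appendix F]{EG} for semi-stable $V$. Theorem \ref{main} also follows from the classification by prismatic $F$-crystals \cite{BS,DL}. The closest result to Theorem \ref{unique} is the rigidity lemma of Du \cite{Du}, obtained in the framework of Fargues' classification. Its hypothesis is that $\Cp\otimes_\theta M$ is a trivial $\Cp$-representation, and this must then be verified for Kisin modules.

What is new here, to our knowledge, is that the fibre modulo $W(\gm)$ suffices. Condition (M2) is part of the definition of a $(\varphi,\hat G)$-module, and it is even a formal consequence of the existence of the action (Remark \ref{automatic}). No comparison isomorphism is left to verify, and the deduction of Theorem \ref{main} uses none of $B_\cris$, $B_\st$, $B_\dR$. Like \cite{Liu13}, we take as given the $G_K$-action to which the theorem refers, and we do not simplify its construction. Two devices in our proof are borrowed. Lowering a pole along $\mu$ by means of a Tate twist is familiar for modules that are trivial modulo $\mu$, from Berger's uniqueness of Wach modules \cite{Ber} and from Tsuji's work \cite{Tsu}. Frobenius is used to move between the zeros of $\mu$ in \cite[Remark 4.29]{BMS}.

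In \S2 we recall the objects, state the refinement and prove three lemmas. Theorems \ref{main} and \ref{unique} are proved in \S\ref{sec:main}, using only \S\ref{sec:review} and \S\ref{sec:lemmas}. The refinement is proved in \S\ref{sec:refproof}, and \S\ref{sec:compl} contains two complements.

\section{Preliminaries and the refined statement}

\subsection{Kisin modules and their Galois action}\label{sec:review}
Let $\Cp$ be the completion of $\overline K$, let $\chi$ be the cyclotomic character, and let $\theta:W(R)\to\mathcal O_{\Cp}$ be Fontaine's map. The ring $R$ is a perfect valuation ring for $|x|=|\theta([x])|$, with fraction field $\Fr R$. A bar denotes reduction modulo $p$. We write bases as row vectors. The norm of a matrix is the largest absolute value of its entries.

For $j\ge0$ put $\theta_j=\theta\circ\varphi^j$. These are $G_K$-equivariant ring homomorphisms. From $q=1+[\ue]+\dots+[\ue]^{p-1}$ and $g(\mu)=(1+\mu)^{\chi(g)}-1$ we get
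\begin{equation}\label{values}
\theta_j(\mu)=0,\qquad\theta_j(q)=p,\qquad\theta_j\bigl(g(\mu)/\mu\bigr)=\chi(g).
\end{equation}

Write $u=[\upi]$ and $\gs=\gs_\upi$. Let $E$ be the Eisenstein polynomial of $\pi$ over $K_0$, and let $G_\infty\subset G_K$ be the stabilizer of $\upi$. Each of $E(u)$ and $\varphi^{-1}(q)$ generates $\Ker\theta$. A Kisin module of height $r$ is a finite free $\gs$-module with a semi-linear $\varphi$ whose linearization has cokernel killed by $E(u)^r$. The objects in Theorem \ref{main} are supplied by the following result, which concerns one $\upi$ at a time.

\begin{theorem}[{\cite{Kis}, \cite[Theorem 2.3.1]{Liu10}}]\label{input}
The Kisin module $\M$ of $T$ has rank $d$ and height $r$. The module $M=W(R)\otimes_{\varphi,\gs}\M$ carries a semi-linear $G_K$-action commuting with $\varphi$, such that:
\begin{enumerate}
\item $T\simeq\Hom_{W(R),\varphi}(M,W(R))$, where $(gf)(x)=g(f(g^{-1}x))$;
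\item the elements of $1\otimes\M$ are fixed by $G_\infty$, and are fixed by $G_K$ modulo $W(\gm)M$.
\end{enumerate}
\end{theorem}

\subsection{The refinement of Theorem \ref{main}}\label{sec:refined}
Let $S=S_\upi\subset A_\cris$ be the $p$-adically completed divided power envelope of $W(k)[u]$ along $E(u)$. It is fixed by $G_\infty$, it embeds in $K_0[\![u]\!]$, and $\varphi(E(u))\in pS^\times$. Put $t=\log[\ue]$ and $t^{\{i\}}=t^i/(p^l\,l!)$, where $l=\lfloor i/(p-1)\rfloor$. The set
\[
\RK=\Bigl\{\sum_{i\ge0}f_i\,t^{\{i\}}: f_i\in S[1/p],\ f_i\to0\Bigr\}
\]
is a $G_K$-stable subring of $B^+_\cris$, and the coefficients $f_i$ of an element are unique (\cite[\S2.2]{Liu10}, \cite[Lemma 7.1.2]{Liu07}). The action in Theorem \ref{input} is that of a $(\varphi,\hat G)$-module. By definition, its matrices in a basis of $\M$ have entries in $\widehat{\mathcal R}=\RK\cap W(R)$.

We allow the base field to change as well. Let $K'/K$ be a finite extension, possibly trivial. Choose $\upi'$ for a uniformizer of $K'$, and let $\M'$ be the Kisin module of $T|_{G_{K'}}$. The rings $\gs_{\upi'}$ and $S_{\upi'}$ are formed with the residue field of $K'$. Write $\upi=\unu\,(\upi')^m$ with $\unu\in R^\times$, so that $\log[\unu]\in B^+_\cris$. Let $S_{\upi,\upi'}\subset B^+_\cris$ be the ring generated by $S_\upi[1/p]$ and $S_{\upi'}[1/p]$, and put
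\[
\gs_{\upi,\upi'}=W(R)\cap S_{\upi,\upi'},\qquad
\tilde\gs_{\upi,\upi'}=W(R)\cap S_{\upi,\upi'}\bigl[\log[\unu]\bigr].
\]

\begin{theorem}[{\cite[Theorems 2.2.1 and 3.2.1]{Liu13}}]\label{refined}
Let $\Lambda=\tilde\gs_{\upi,\upi'}$. Inside $T^\vee\otimes_{\Z_p}W(R)$ one has
\[
\hat\iota(\Lambda\otimes_{\varphi,\gs_\upi}\M)=\hat\iota'(\Lambda\otimes_{\varphi,\gs_{\upi'}}\M').
\]
For crystalline $V$ the same holds with $\Lambda=\gs_{\upi,\upi'}$.
\end{theorem}

\subsection{Some facts on $W(R)$ and $\Cp$}\label{sec:lemmas}
The three lemmas below are well known. The first is in \cite[Proposition 5.1.3]{Fon}, the second is a variant of \cite[Theorem 3.2.2]{Liu07} and \cite[Lemma 4.26]{BMS}, and the third restates a theorem of Tate. We include their short proofs.

\begin{lemma}\label{divide}
If $x\in W(R)$ and $\theta_j(x)=0$ for all $j\ge0$, then $x\in\mu W(R)$.
\end{lemma}

\begin{proof}
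The kernel of $\theta_j$ is generated by $\xi_j=\varphi^{-j-1}(q)$, and $\theta_j(\xi_i)=p\neq0$ for $i<j$. By induction, $x$ is divisible by $\xi_0\cdots\xi_{j-1}=\mu/\varphi^{-j}(\mu)$ for every $j$. Hence $|\bar x|\le|\bar\mu|^{1-p^{-j}}$ for every $j$, so $\bar x\in\bar\mu R$. Write $x=\mu y_0+px_1$. Then $x_1$ is again killed by every $\theta_j$, and iteration gives $x=\mu\sum_ip^iy_i$.
\end{proof}

\begin{lemma}\label{det}
Let $M$ be a model of $T$, and let $P$ be the matrix of $\hat\iota$ in bases of $M$ and $T^\vee$. Then $\det P\in\mu^sW(R)^\times$.
\end{lemma}

\begin{proof}
Let $A$ be the matrix of $\varphi$. The rows of $P$ form a $\Z_p$-basis of the solutions of $\varphi(x)=xA$ in $W(R)^d$. If $px$ is a solution then so is $x$, so the rows of $\bar P$ are independent over $\mathbb F_p$. They are then independent over $\Fr R$: in a shortest linear relation with one coefficient $1$, applying $\varphi$ and cancelling $\bar A$ shows that all coefficients lie in $\mathbb F_p$.

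Thus $z=\mu^{-s}\det P$ is a unit of $W(\Fr R)$, and (M1) gives $\varphi(z)=az$ with $a\in W(R)^\times$. If $z\notin W(R)$, write $z=w+p^iy$ with $w\in W(R)$ and $\bar y\notin R$. Then $p^i(\varphi(y)-ay)=aw-\varphi(w)\in W(R)$. So $\bar y^p-\bar a\bar y\in R$, which is impossible when $|\bar y|>1$. Hence $z\in W(R)$, and the same argument applies to $z^{-1}$.
\end{proof}

\begin{lemma}\label{tate}
Let $H$ be an open subgroup of the inertia group and $n\ne0$ an integer. There is a constant $\kappa$ such that
\[
|y|\le\kappa\,\sup_{g\in H}|g(y)-\chi(g)^ny|\qquad\text{for all }y\in\Cp.
\]
\end{lemma}

\begin{proof}
The group $H$ is the absolute Galois group of a finite extension of $\widehat{K^{\mathrm{ur}}}$. By \cite[\S3.3, Theorem 2]{Tate}, the continuous cohomology of $H$ in $\Cp(\chi^{-n})$ vanishes in degrees $0$ and $1$. So $y\mapsto(g\mapsto\chi(g)^{-n}g(y)-y)$ is a continuous bijection from $\Cp$ onto the $\Q_p$-Banach space of continuous cocycles with the supremum norm. Its inverse is bounded by the open mapping theorem.
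\end{proof}

\section{Proofs of the theorems}

\subsection{The proof of Theorems \ref{main} and \ref{unique}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{unique}]
Injectivity follows from Lemma \ref{det}. View two models $M,M'$ inside $T^\vee\otimes_{\Z_p}W(R)$ and choose bases $\be,\be'$. Write $\varphi(\be)=\be A$ and $g(\be)=\be U_g$, and define $A'$ and $U'_g$ likewise. Let $H$ be an open subgroup of the inertia group as in (M2) for both models. We first note that
\begin{equation}\label{small}
\delta_j:=\sup_{g\in H}\max\bigl(|\theta_j(U_g-1)|,\,|\theta_j(U'_g-1)|\bigr)\longrightarrow0\qquad(j\to\infty).
\end{equation}
Indeed, $U_g=P^{-1}\rho(g)g(P)$ in $\GL(W(\Fr R))$, where $\rho(g)$ is the matrix of $g$ on $T^\vee$. So if $\sum_ip^i[x_i(g)]$ is an entry of $U_g-1$, each $x_i$ is continuous for the valuation topology. By (M2) and the compactness of $H$, we have $b_i:=\max_{g\in H}|x_i(g)|<1$. The image of this entry under $\theta_j$ is bounded by $\sup_i|p|^ib_i^{p^j}$, which tends to $0$. The same applies to $U'_g$.

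By Lemma \ref{det}, $\be'=\be X$ with $X\in\Mat(W(R)[1/\mu])$. Let $n\ge0$ be least such that $Z=\mu^nX$ has entries in $W(R)$, and suppose that $n>0$. Applying $\varphi$ and $g$ to $\mu^n\be'=\be Z$ gives
\[
A\,\varphi(Z)=q^nZA',\qquad U_g\,g(Z)=(g(\mu)/\mu)^nZU'_g.
\]
Put $z_j=\theta_j(Z)$. By \eqref{values},
\begin{align}
\theta_j(A)\,z_{j+1}&=p^nz_j\,\theta_j(A'),\label{frob}\\
\theta_j(U_g)\,g(z_j)&=\chi(g)^nz_j\,\theta_j(U'_g).\label{galois}
\end{align}
For $g\in H$, equation \eqref{galois} shows that
\[
g(z_j)-\chi(g)^nz_j=\chi(g)^nz_j\,\theta_j(U'_g-1)-\theta_j(U_g-1)\,g(z_j)
\]
has norm at most $\delta_j|z_j|$. Lemma \ref{tate}, applied to each entry, gives $|z_j|\le\kappa\delta_j|z_j|$. By \eqref{small}, $z_j=0$ for all large $j$. The matrix $\theta_j(A')$ is invertible over $\Cp$ by (M1) and \eqref{values}. So \eqref{frob} and descending induction give $z_j=0$ for all $j\ge0$.

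By Lemma \ref{divide}, $\mu$ divides $Z$, contrary to the choice of $n$. Hence $n=0$ and $M'\subset M$. By symmetry $M=M'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The determinant of $\varphi$ on $\M$ divides a power of the prime element $E(u)$ of $\gs$, and $\varphi(E(u))\in qW(R)^\times$. So $W(R)\otimes_{\varphi,\gs_\upi}\M$ satisfies (M1), and by Theorem \ref{input} it is a model of $T$. The same holds for $\M'$. By Theorem \ref{unique}, $(\hat\iota')^{-1}\circ\hat\iota$ is the required isomorphism.
\end{proof}

\subsection{The proof of Theorem \ref{refined}}\label{sec:refproof}
Theorem \ref{unique} settles the integrality of the transition matrix. It remains to see which subring of $B^+_\cris$ contains its entries. For this we write down a basis of $D_\st(V)=(V^\vee\otimes_{\Q_p}B_\st)^{G_K}$ directly from the Galois action. The calculation is a version of the one by which Liu shows that $(\varphi,\hat G)$-modules are semi-stable (\cite[\S7]{Liu07}, \cite[\S3.1]{Liu10}).

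Define $c:G_K\to\Z_p$ by $g(\upi)=\ue^{c(g)}\upi$. Then $c(gg')=c(g)+\chi(g)c(g')$, and the fibres of $c$ are the cosets $gG_\infty$. Recall from \cite{Fon} that $B_\st$ is a polynomial ring over $B_\cris$ in $\gu=\log[\upi]$, and that $g(\gu)=\gu+c(g)t$.

There is $\tau\in G_K$ with $\chi(\tau)=1$ and $c(\tau)\neq0$. Otherwise $c(gg')=c(g'g)$ for all $g,g'$, that is, $(\chi(g')-1)c(g)=(\chi(g)-1)c(g')$. The class of $\pi$ in $H^1(G_K,\Z_p(1))=\varprojlim K^\times/(K^\times)^{p^n}$ would then be torsion, although $\pi$ has nonzero valuation. Any such $\tau$, together with $G_\infty$, topologically generates the open subgroup $H_\tau=c^{-1}(c(\tau)\Z_p)$. In particular $\chi(G_\infty)=\chi(H_\tau)$ is open in $\Z_p^\times$.

\begin{prop}\label{basis}
Let $\be$ be the image in $T^\vee\otimes_{\Z_p}W(R)$ of a basis of $\M$. There are $Y\in\GL(S[1/p])$ and a nilpotent $N\in\Mat(K_0)$ such that $\be Y\exp(\gu N)$ is a $K_0$-basis of $D_\st(V)$. If $V$ is crystalline, then $N=0$.
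\end{prop}

\begin{proof}
We begin with Dwork's trick. Write $\varphi(\be)=\be A$ with $A\in\Mat(\gs)$, and let $A_0$ be the constant term of $A$. Since $\varphi(E(u))\in pS^\times$, both $p^rA^{-1}$ and $p^rA_0^{-1}$ lie in $\Mat(S)$. Put $Y_0=1$ and $Y_{j+1}=A\varphi(Y_j)A_0^{-1}$. By induction,
\[
Y_{j+1}-Y_j,\quad Y_{j+1}^{-1}-Y_j^{-1}\ \in\ p^{-r(j+1)}u^{p^j}\Mat(S).
\]
As $u^{p\deg E}\in pS$, the $Y_j$ converge to some $Y\in\GL(S[1/p])$. The basis $\bff=\be Y$ is fixed by $G_\infty$ and satisfies $\varphi(\bff)=\bff A_0$.

Write $\tau(\bff)=\bff F$ with $F=\sum_iF_it^{\{i\}}\in\GL(\RK)$. Since $\tau$ commutes with $\varphi$, we have $p^iA_0\varphi(F_i)=F_iA_0$ for each $i$. Looking at the lowest positive power of $u$ shows that $F_i\in\Mat(K_0)$. Taking norms then shows that $F_i=0$ for $i>r$. So $F=F(t)$ is a polynomial over $K_0$.

Choose $h\in G_\infty$ such that $a=\chi(h)$ is an integer greater than $1$. Since $c(h\tau)=c(\tau^a)$, we have $h\tau(\bff)=\tau^a(\bff)$, that is,
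\[
F(at)=F(t)^a.
\]
The invertible matrix $F(0)=\theta(F)$ therefore satisfies $F(0)^{a-1}=1$. Replacing $\tau$ by $\tau^{a-1}$, we may assume that $F(0)=1$. The formal series $\log F$ now satisfies $\log F(at)=a\log F(t)$, so it is linear in $t$. Write $F=\exp(-c(\tau)tN)$ with $N\in\Mat(K_0)$. Since $F$ is a polynomial, $N$ is nilpotent.

The $d$ independent vectors $\bff\exp(\gu N)$ are fixed by $\tau$ and $G_\infty$. By continuity of the action on $V^\vee\otimes B_\dR^+$, they are fixed by $H_\tau$. The fixed field of $H_\tau\supset G_\infty$ is totally ramified over $K$, so $B_\st^{H_\tau}=K_0$. As $V$ is semi-stable, it follows that $(V^\vee\otimes B_\st)^{H_\tau}=D_\st(V)$, and our vectors form a basis of this space. If $V$ is crystalline they lie in $V^\vee\otimes B_\cris$, so the coefficient $\bff N$ of $\gu$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined}]
Both Kisin modules give models of $T|_{G_{K'}}$. By Theorem \ref{unique}, their bases satisfy $\be'=\be X$ with $X\in\GL(W(R))$. Apply Proposition \ref{basis} over $K$ and over $K'$, marking the data for $K'$ with a prime. Since $D_\st(V|_{G_{K'}})=K_0'\otimes_{K_0}D_\st(V)$, there is $Q\in\GL(K_0')$ with
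\[
X=Y\exp(\gu N)\,Q\,\exp(-\gu'N')\,(Y')^{-1}.
\]
This is an identity over the polynomial ring $B_\cris[\gu']$, in which $\gu=m\gu'+\log[\unu]$ and $X$ is constant. Setting $\gu'=0$ gives
\[
X=Y\exp\bigl(\log[\unu]\,N\bigr)\,Q\,(Y')^{-1},
\]
which recovers the change of basis found in \cite[\S3.1]{Liu13}. Thus $X$ and $X^{-1}$ have entries in $S_{\upi,\upi'}[\log[\unu]]$, and in $S_{\upi,\upi'}$ if $V$ is crystalline. They also have entries in $W(R)$, so $X\in\GL(\Lambda)$.
\end{proof}

\subsection{Condition (M2) and Wach modules}\label{sec:compl}

\begin{remark}\label{automatic}
Theorem \ref{unique} fails without (M2): if $M\ne0$ is a model, then $\mu M$ satisfies all the other conditions. For a module coming from $\gs$, however, (M2) follows from the fact that $G_\infty$ fixes a basis. Indeed, let $I$ be the inertia group and $H$ the kernel of its action on $M/W(\gm)M$. Then $H$ is normal in $I$ and contains $I\cap G_\infty$. The discussion before Proposition \ref{basis}, applied to $\widehat{K^{\mathrm{ur}}}$, gives $h\in I\cap G_\infty$ with $\chi(h)\ne1$. We have $c(ghg^{-1})=(1-\chi(h))c(g)$ and $c(I)=\Z_p$. So $H$ contains the open subgroup $\{g\in I:c(g)\in(1-\chi(h))\Z_p\}$.
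\end{remark}

\begin{remark}
Suppose that $K=K_0$ and $V$ is crystalline, and let $\mathfrak N$ be the Wach module with $T\simeq\Hom_{W(k)[\![\mu]\!],\varphi}(\mathfrak N,W(R))$ (see \cite{Ber}). It is free of rank $d$ over $W(k)[\![\mu]\!]$, the determinant of $\varphi$ divides a power of the prime element $q$, and $G_K$ acts trivially on $\mathfrak N/\mu\mathfrak N$. Since $\mu\in W(\gm)$, its extension to $W(R)$ is a model of $T$. Theorem \ref{unique} gives
\[
W(R)\otimes_{W(k)[\![\mu]\!]}\mathfrak N\simeq W(R)\otimes_{\varphi,\gs}\M,
\]
compatibly with $\varphi$ and $G_K$. Liu \cite[\S3.3]{Liu13} obtains this comparison over $\widehat{\mathcal R}$; we do not reprove that separate result.
\end{remark}

\end{document}
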